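\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\Rw}[1]{\mathcal{R}^{N}_{\mathrm{#1}}}
\newcommand{\Co}[1]{\mathcal{C}^{N}_{\mathrm{#1}}}

\begin{document}
\title{The Offline Value of an Overloaded Loss System is the Minimum\\ of its Fluid Dual Plus a Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
I solve the offline benchmark for admission control into an overloaded $N$-server loss system, asymptotically and for every reward distribution with a finite mean. If $NG(v)$ is the fluid dual objective at price $v$ and $B$ is a Brownian motion, then the offline value is $\E\min_v\{NG(v)+\sqrt N B(v^2)\}$, up to a constant plus a vanishing fraction of its distance from the fluid value. The formula shows that the cost of variability is bounded only when the fluid solution splits an atom of the reward distribution. When rewards have a positive density, variability and uncertainty each cost $\Theta(N^{1/3})$, and they divide the total in the universal proportion $53.7\%$ to $46.3\%$. In that case a lookahead much shorter than $N^{-1/3}$ is asymptotically worthless, and one much longer is as good as full information. When the fluid price is not unique, every online policy has regret $\Omega(\sqrt N)$ against the offline benchmark, and I give the exact constant.
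\end{abstract}

\section{Introduction}

\citet{Bray2026} separated two reasons that a loss system earns less than its fluid approximation. The \emph{cost of variability} is the gap between the fluid value and the value of a clairvoyant, offline controller. The \emph{cost of uncertainty} is the gap between the offline and online values. For two customer classes and a nondegenerate fluid program, he proved that the first cost is $O(1)$. Uncertainty thus accounts for the whole $\Theta(\log N)$ gap found by \citet{Xie2025}. He also identified $\log(N)/N$ as the order of lookahead that removes this gap, continuing the study of future information begun by \citet{Spencer2014} and \citet{Xu2015}.

These results locate the offline value by showing that it is nearly the fluid value. They give no way to find it when the two are far apart. \citet{Xie2025} describe the obstacle. With single-use resources, the offline controller solves ``an LP with a random right-hand side.'' With reusable resources, it faces ``a complicated dynamic program.'' As far as I know, this has left the regret against the offline benchmark unknown in two central cases. One is continuous rewards, for which the single-use regret is logarithmic \citep{Lueker1998,Bray2025}. The other is a degenerate fluid program with finitely many classes, for which the single-use regret is bounded even though the fluid bound is loose by a square root \citep{Arlotto2019,Vera2021}.

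I reduce the offline problem to a one-dimensional minimization, for every reward distribution. This settles both cases, and neither resembles its single-use counterpart:
\begin{center}
\begin{tabular}{llll}
& Variability & Uncertainty & Single-use regret\\ \hline
Two classes, nondegenerate \citep{Bray2026} & $O(1)$ & $\Theta(\log N)$ & $O(1)$\\
Positive density (Theorem \ref{t:density}) & $\Theta(N^{1/3})$ & $\Theta(N^{1/3})$ & $\Theta(\log N)$\\
Two classes, nonunique price (Theorem \ref{t:gap}) & $\Theta(\sqrt N)$ & $\Theta(\sqrt N)$ & $O(1)$
\end{tabular}
\end{center}

The closest other work concerns the sum of the two costs. \citet{Balseiro2023} determine the fluid--online gap up to logarithmic factors, including the exponents $1/3$ and $1/2$. \citet{Kim2018} found the exponent $1/3$ in a priced queue, and Airy functions solve the related pricing problem of \citet{Ata2023}. My online calculations adapt the standard methods of that literature. The main new ingredient is the offline value, without which a fluid--online gap says nothing about how small the regret might be. \citet{Lifshits2015} compare clairvoyant and adaptive controls in a different Brownian tracking problem. The decomposition of a price path into level sets that I use below comes from monotone estimation \citep{Groeneboom1985}.

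The chief difficulty is that departures are not exogenous. A clairvoyant controller that moves an acceptance also moves a later departure, and it might arrange for servers to free up just when valuable jobs arrive. I prove that such manipulation has no first-order value.

\section{Model}

There are $N$ identical servers, initially idle. Jobs arrive at the points $a_1<a_2<\cdots$ of a Poisson process with rate $\lambda N$. Job $i$ offers reward $R_i$, an independent copy of a random variable $R\ge0$ with finite mean. The system is overloaded: $\lambda\Pr(R>0)>1$. A job must be accepted or rejected on arrival, and an accepted job occupies one server without interruption.

The $j$th accepted job requires $S(j)$ units of service, where the $S(j)$ are independent Exp(1) variables. Indexing service times by order of acceptance is Bray's device for stopping a clairvoyant from selecting short jobs. He uses one sequence per class. Since I allow a continuum of classes, I use a single sequence.

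A policy earns $\liminf_{T\to\infty}T^{-1}\E(\text{reward collected by }T)$, and it may randomize. Let $\Rw{on}$ be the best value for a controller that sees only the past, and $\Rw{off}$ the best value for one that sees every $a_i$, $R_i$, and $S(j)$ in advance. Let $\mathcal R^N_W$ be the best value for a controller that, at time $t$, sees the arrivals, their rewards, and the departures of the jobs in service through time $t+W$. (My results also hold if this controller knows $S(j)\wedge W$ for every $j$.)

The fluid program accepts the best jobs at total rate $N$. By duality its value is
\[
\Rw{fluid}=N\min_{v\ge0}G(v),\qquad\text{where}\quad G(v)\equiv v+\lambda\E(R-v)^+.
\]
The minimizers of $G$ are the \emph{fluid prices}. They form an interval $[p_-,p_+]$, and overload gives $p_->0$. Let $p$ be its midpoint and let $g\equiv G-G(p)$. Following \citet{Bray2026}, define the costs of volatility (that is, variability), long-run uncertainty, and short-run uncertainty:
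\[
\Co{vol}\equiv\Rw{fluid}-\Rw{off},\qquad
\Co{long}\equiv\Rw{off}-\mathcal R^N_W,\qquad
\Co{short}\equiv\mathcal R^N_W-\Rw{on}.
\]

Call a job \emph{preferred} if $R_i>p$, and break ties at $R_i=p$ randomly so that the preferred arrivals $A_*$ have rate exactly $N$. A \emph{deviation} is the rejection of a preferred job or the acceptance of any other job. Let $L(t)$ be the sum of $|R_i-p|$ over the deviations up to time $t$. Let $A$ and $D$ count acceptances and departures, and let $X$ and $Y=N-X$ count busy and idle servers. Finally, let $M(t)\equiv D(t)-\int_0^tX$. This process need not be a martingale under an offline policy.

\begin{lemma}[Cost accounting]\label{l:account}
Every policy falls short of $\Rw{fluid}$ by $\limsup_{T\to\infty}\E J(T)/T$, where
\[
J(T)\equiv p\int_0^TY(t)\,dt+L(T).
\]
\end{lemma}

\section{Results}

Let $B$ be a standard Brownian motion, and define
\[
\Psi_N\equiv\E\max_{0\le v\le2p_+}\big\{\sqrt N\,B(v^2)-Ng(v)\big\}.
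\]
All limits below are as $N\to\infty$, with $\lambda$ and the law of $R$ fixed.

\begin{thm}[Offline value]\label{t:main}
For every reward distribution, $\Co{vol}=(1+o(1))\Psi_N+O(1)$. Equivalently,
\[
\Rw{off}=\E\min_{0\le v\le2p_+}\big\{NG(v)+\sqrt N\,B(v^2)\big\}+o(\Psi_N)+O(1).
\]
\end{thm}

\begin{corollary}[When volatility is cheap]\label{c:bounded}
The cost $\Co{vol}$ is bounded if and only if $\lambda\Pr(R>p)<1<\lambda\Pr(R\ge p)$. If $g(v)=\Theta(|v-p|^\beta)$ near $p$ for some $\beta>1$, then $\Co{vol}=\Theta(N^{(\beta-1)/(2\beta-1)})$.
\end{corollary}

Here is the source of the Brownian motion. An idle server forgoes service completions at rate one, so a clairvoyant keeps a server idle only while its shadow price $v$ grows like $e^t$. Each price level therefore meets fresh arrivals and departures. Their noise, weighted by price, has variance about $2Nv^2dt=N\,d(v^2)$.

Say that rewards are \emph{smooth} if $R$ has a density $f$ near $p$ that is continuous and positive at $p$, and then write $\kappa\equiv\lambda f(p)$. Let $-\alpha=-2.33810\ldots$ be the largest zero of the Airy function $\Ai$. For a two-sided Brownian motion, let $\mathfrak m\equiv\E\max_{t\in\mathbb R}\{B(t)-t^2/2\}=0.99619\ldots$ \citep{Janson2010}.

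\begin{thm}[Universal split]\label{t:density}
With smooth rewards,
\[
\Co{vol}\sim\mathfrak m\,(4p^2N/\kappa)^{1/3}
\qquad\text{and}\qquad
\Rw{fluid}-\Rw{on}\sim\alpha\,(2p^2N/\kappa)^{1/3}.
\]
Hence the optimal regret is $\Rw{off}-\Rw{on}\sim(1.364\ldots)(p^2N/\kappa)^{1/3}$, and variability's share of the total cost tends to $2^{1/3}\mathfrak m/\alpha=0.5368\ldots$.
\end{thm}

This share depends on neither the load nor the reward distribution.

\begin{thm}[Square-root regret under degeneracy]\label{t:gap}
If $p_-<p_+$, then $\Co{vol}\sim\gamma_0\sqrt N$ and $\Rw{fluid}-\Rw{on}\sim\gamma_1\sqrt N$, where
\[
\gamma_0\equiv\sqrt{\tfrac2\pi\,(p_+^2-p_-^2)}\ <\ \gamma_1\equiv\min_{h>0}\frac{p_+-p_-e^{-h^2/2}}{\int_0^he^{-s^2/2}\,ds}.
\]
Hence $\Rw{off}-\Rw{on}\sim(\gamma_1-\gamma_0)\sqrt N$.
\end{thm}

For example, suppose there are two classes and the high class alone arrives at rate $N$. Then $p_-$ and $p_+$ are the two rewards. Replacing the fluid benchmark with the offline one cures degeneracy for single-use resources, but it does not do so here.

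\begin{thm}[Critical lookahead]\label{t:look}
(a) With smooth rewards, $\Co{short}=o(N^{1/3})$ if $N^{1/3}W\to0$, and $\Co{long}=o(N^{1/3})$ if $N^{1/3}W\to\infty$.
(b) Whenever $p_-=p_+$, $\Co{long}=o(\Psi_N)+O(1)$ if $NW/(\Psi_N\log N)^2\to\infty$.
\end{thm}

With smooth rewards, a useful forecast must therefore cover order $N^{2/3}$ customers, compared with order $\log N$ in the two-class model.

\section{Characterizing Volatility Cost}

It suffices to treat bounded rewards. Let $R'=R\wedge2p_+$, and obtain $R''$ from $R$ by replacing the values above $2p_+$ with their conditional mean. Neither change affects $g$ on $[0,2p_+]$. Passing from $R$ to $R'$ lowers the fluid value by $\lambda N\E(R-2p_+)^+$ and lowers no policy's value by more. A policy for $R''$ earns the same expected reward under $R$, and these two fluid values agree. So in each information class, the gap to the fluid value under $R$ lies between the gaps under $R'$ and $R''$.

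From now on $R\le\bar r$, $\rho\equiv10\bar r$, and $N$ is large. The letters $c$ and $C$ denote positive constants that do not depend on $N$.

\subsection{Algorithm}

The Plan, Round, and Track (PRT) algorithm attains the value in Theorem \ref{t:main}. It uses the following coupling. To \emph{Poissonize} a departure process $D$ with intensity $X$, keep each point with probability $1\wedge(N/X)$ and add points at rate $(N-X)^+$. The result $\Pi$ has constant intensity $N$, so it is a Poisson process \citep{Bremaud1981}. Moreover,
\begin{equation}\label{e:poisson}
M(t)-(\Pi(t)-Nt)\ \text{ is a martingale with unit jumps and predictable variation }\int_0^t|X-N|.
\end{equation}

The algorithm has a block length $w$, an integer reserve $b$, and an integer margin $m\le b/4$, with $w\le1$ or $m=0$. It may place a \emph{hold} on an idle server. A hold is a fictitious zero-reward job with its own Exp(1) duration, and it adds $p$ to $L$. Define the penalties
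\[
P(y)\equiv(\rho-p)(b-y)^++p(y-b)^+,\qquad P_0(y)\equiv(\rho-p)(b/2-y)^++p(y-2b)^+.
\]

\medskip\noindent\textbf{Algorithm (PRT).} Repeat the following, with time measured from the start of the block.
\begin{enumerate}
\item Set $u=Y-m$ and $y=u^+\wedge2b$. Place $(u-2b)^+$ holds.
\item Simulate on $[0,w]$ a reference system with unlimited servers that starts with the current jobs and holds. If $p_-=p_+$, it admits nobody. If $p_-<p_+$, it starts the $j$th unused service time at time $N^{-0.3}+j/N$. Poissonize its departures to get $\Pi$.
\item Choose $z_i\in[0,1]$ for the arrivals in $[0,w]$ to attain
\begin{gather*}
\LP(y)\equiv\min_z\ p\int_0^w\hat y(t)\,dt+\sum_i\big[(R_i-p)^+(1-z_i)+(p-R_i)^+z_i\big]+P(\hat y(w)),\\
\text{subject to}\quad\hat y(t)=y+\Pi(t)-\sum_{a_i\le t}z_i-\int_0^t\hat y\ \ge0\quad\text{for all }t\le w.
\end{gather*}
\item Draw a uniform number in $[0,1]$. Separately among preferred jobs and among other jobs, select a job when this number plus the running sum of the $z_i$ reaches a new integer.
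\item Accept each selected job that finds an idle server. Call the other selected jobs \emph{blocked}.
\item If the number of acceptances ever fell behind the number of reference starts, \emph{reset}: serve arrivals one at a time until all inspected service times are used, and let the system empty.
\end{enumerate}
When $p_-=p_+$, the algorithm never resets and needs only lookahead $w$.

\subsection{System Dynamics}

Although PRT looks ahead, what it has seen does not bias the next block.

\begin{lemma}[Fresh blocks]\label{l:fresh}
At the start of each block, given everything inspected so far, the residual and unused service times are independent Exp(1) variables, independent of future arrivals. Consequently $\Pi$ is a rate-$N$ Poisson process, independent of the block's arrivals.
\end{lemma}

The actual system follows the plan up to the forecast error $F(t)\equiv M(t)-(\Pi(t)-Nt)$. The part of this error that the margin fails to absorb is
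\[
\zeta\equiv\Big(2\sup_{t\le w}|F(t)|+4-me^{-w}\Big)^+.
\]

\begin{lemma}[Tracking]\label{l:track}
The number of blocked jobs is at most $e^w(\zeta+u^-)$, where $u^-=(-u)^+$. Given the state at the start of the block, its cost $J(w)$, holds included, satisfies
\[
\E\big[J(w)+P_0(Y(w)-m)\big]\le P_0(u)+\E\LP(y)-(\rho-p)(b/2-y)^++2pmw+Ce^{2w}\E\zeta.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{t:main}}

The scales of price fluctuations and of idleness are
\[
\delta\equiv\max\{|v-p|:\ v\ge0,\ Ng(v)^2\le|v-p|\}\qquad\text{and}\qquad K\equiv\sqrt{N\delta}.
\]
Since $g$ is Lipschitz, $K\ge c$. Also $\delta\to(p_+-p_-)/2$, so $p-\delta\ge p_-/2$. By the maximality of $\delta$,
\begin{equation}\label{e:scale}
Ng(p\pm\delta)\ge K,\quad\text{with equality for at least one sign.}
\end{equation}
By convexity, $g$ thus has slope at least $1/K$ in magnitude outside $[p-\delta,p+\delta]$. Let $\theta(x)\equiv\max\{1/K,\ g(x)/|x-p|\}$, with $\theta(p)=1/K$.

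For each time $s$, consider the price curve $x_s(t)\equiv pe^{t-s}$. Let $A_s$ count the arrivals with $R_i>x_s(a_i)$. For a nondecreasing process $\Pi$, define the \emph{score}
\[
Z_s^\Pi(t)\equiv\int_s^tx_s\,d(A_s-\Pi),
\]
where $\int_s^t$ means $\int_{(s,t]}$ if $t\ge s$ and $-\int_{(t,s]}$ otherwise. I drop the superscript when $\Pi$ is a rate-$N$ Poisson process independent of the arrivals, with both extended to all of $\mathbb R$. Let $Z_s^*\equiv\sup\{Z_s(t):x_s(t)\le\rho\}$.

\begin{lemma}[Score estimates]\label{l:score}
(a) Fix $t_0$ with $x\equiv x_s(t_0)\le\rho$, and let
\[
\bar Z_s(t_0)\equiv\sup_t\big\{Z_s(t)-Z_s(t_0)+N\big(g(x_s(t))-g(x)\big)/2\big\},
\]
over the $t$ with $x_s(t)\le\rho$ for which $t_0$ lies weakly between $s$ and $t$. Then $\Pr(\bar Z_s(t_0)>zx/\theta(x))\le Ce^{-cz}$.

(b) $\Psi_N=\Theta(K)$ and $\E Z_0^*=O(K)$.

(c) Suppose $K\to\infty$ and $\varepsilon>0$. There are sets $U\ni0$, with $|U|$ and $\max_{u\in U}|u|/\delta$ bounded in $N$, such that
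\[
\Psi_N-\varepsilon K\le\E\max_{u\in U}Z_0(u)\le\E Z_0^*\le\Psi_N+\varepsilon K.
\]
\end{lemma}

The score bounds the cost of every policy on every sample path.

\begin{lemma}[Pathwise bound]\label{l:path}
For every feasible set of acceptances and every measurable $\tau:[0,T]\to[0,T]$,
\[
J(T)\ge\int_0^TZ_s^{\tilde D}(\tau(s))\,ds,\qquad\text{where}\quad\tilde D(t)\equiv Nt+M(t).
\]
\end{lemma}

The controller influences $\tilde D$. The first proposition shows that it nonetheless cannot push the average score below its Poisson value. The other two show that PRT pays little more than this value.

\begin{proposition}[Lower-bounded offline cost]\label{p:lower}
If $K\to\infty$, then $\Co{vol}\ge\Psi_N-o(K)$.
\end{proposition}

\begin{proposition}[Upper-bounded plan cost]\label{p:plan}
Suppose that $b=0$ or $8\delta b/K\le w\le1$. For $0\le y\le2b$, with constants independent of $b$ and $w$,
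\[
\E\LP(y)\le w\E Z_0^*+C\delta K(1+b/K)^2+CK\int_0^\rho e^{-cb\theta(x)}dx+(\rho-p)(b/2-y)^+.
\]
If $b=0$ and $w$ is fixed, then every moment of $\LP(0)/K$ is bounded in $N$.
\end{proposition}

\begin{proposition}[Upper-bounded forecast error]\label{p:error}
In each of the following cases, $\E\zeta=o(wK)$ and the expected reset cost per block is $o(1)$, uniformly over the starting state.
\begin{enumerate}
\item[(i)] $p_-=p_+$, $m=\lceil K\delta^{1/8}\rceil+100$, $b=\lceil C_1K\log(1/\delta)\rceil$ for a constant $C_1$, and $\delta\log^2(1/\delta)\ll w\le\delta^{3/4}$.
\item[(ii)] Rewards are smooth, $m$ is as in (i), $b=\lceil K\rceil$, and $\delta\ll w\le\delta^{3/4}$.
\item[(iii)] $p_-<p_+$, $m=b=0$, and $w$ is fixed.
\end{enumerate}
\end{proposition}

Now sum Lemma \ref{l:track} over the first $\lceil T/w\rceil$ blocks, which cover $[0,T]$. The $P_0$ terms telescope. Propositions \ref{p:plan} and \ref{p:error} then give
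\begin{equation}\label{e:upper}
\Rw{fluid}-\Rw{PRT}\le\E Z_0^*+2pm+\frac{CK}{w}\Big(\delta(1+b/K)^2+\int_0^\rho e^{-cb\theta(x)}dx\Big)+o(K).
\end{equation}
In case (i), take $C_1$ large enough that $e^{-cb/K}\le\delta$. The right side of \eqref{e:upper} is then $\E Z_0^*+o(K)+O(1)$. In case (iii), it is at most $\E Z_0^*+CK/w+o(K)$, with $w$ arbitrarily large.

If both one-sided derivatives of $g$ at $p$ are nonzero, then $\delta=O(1/N)$ and $K$ is bounded. So $0\le\Co{vol}=O(1)$ and $\Psi_N=O(1)$. Otherwise $g(v)=o(|v-p|)$ on one side of $p$, which makes $K\to\infty$. Then Lemma \ref{l:score}(c) turns \eqref{e:upper} into $\Co{vol}\le\Psi_N+o(K)$, and Proposition \ref{p:lower} gives the reverse inequality. This proves Theorem \ref{t:main}.

Corollary \ref{c:bounded} follows because the two derivatives are $1-\lambda\Pr(R\ge p)$ and $1-\lambda\Pr(R>p)$, and because $g=\Theta(|v-p|^\beta)$ gives $\delta=\Theta(N^{-1/(2\beta-1)})$.

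\section{Characterizing Uncertainty Cost}

\subsection{Algorithm}

The online Prescribed Idleness (PI) algorithm chooses a stationary law for $Y$ and derives acceptance rates from it. Let $k=N^{1/3}$ with smooth rewards, and $k=\sqrt N$ when $p_-<p_+$. Take a smooth $\psi>0$ on $(0,\infty)$ that is proportional to $s$ near zero and to a decaying exponential near infinity. Let $\nu(y)\propto\psi((y+1)/k)^2$ on $\{0,\dots,N\}$.

\medskip\noindent\textbf{Algorithm (PI).} With $y$ idle servers, accept the best $q_y/\lambda$ fraction of jobs, where $q_0=0$ and
\[
q_y=\frac{\nu(y-1)}{\nu(y)}\Big(1-\frac{y-1}{N}\Big)\quad\text{for }y\ge1.
\]

\subsection{System Dynamics}

The rates are feasible because $q_y\le1+C/k\le\lambda$. Under PI, $Y$ is a birth--death process, and detailed balance shows that $\nu$ is stationary. Let $N\ell(q)$ be the rate at which $L$ grows when the best $q/\lambda$ fraction is accepted. By Lemma \ref{l:account},
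\begin{equation}\label{e:PI}
\Rw{fluid}-\Rw{PI}=\sum_y\nu(y)\big(py+N\ell(q_y)\big).
\end{equation}

\subsection{Proofs of Theorems \ref{t:density}--\ref{t:look}}

Let $\gamma_*\equiv\alpha(2p^2/\kappa)^{1/3}$.

\begin{proposition}[Online cost with smooth rewards]\label{p:smooth}
With smooth rewards, $\Rw{fluid}-\Rw{on}\le(\gamma_*+o(1))N^{1/3}$. If $N^{1/3}W\to0$, then $\Rw{fluid}-\mathcal R^N_W\ge(\gamma_*-o(1))N^{1/3}$.
\end{proposition}

\begin{proposition}[Online cost under degeneracy]\label{p:gap}
If $p_-<p_+$, then $\Rw{fluid}-\Rw{on}\sim\gamma_1\sqrt N$.
\end{proposition}

With smooth rewards, $g(p+x)\sim\kappa x^2/2$, so $\delta$ and $1/K$ are both $\Theta(N^{-1/3})$. Put $v=p+xN^{-1/3}$. Then $N^{-1/3}\{\sqrt N(B(v^2)-B(p^2))-Ng(v)\}$ converges in law to $\sqrt{2p}\,B(x)-\kappa x^2/2$, uniformly on compact sets. The localization in the proof of Lemma \ref{l:score} and Brownian scaling give $\Psi_N\sim\mathfrak m(4p^2N/\kappa)^{1/3}$. Theorem \ref{t:density} now follows from Theorem \ref{t:main} and Proposition \ref{p:smooth}.

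If $p_-<p_+$, monotone convergence gives $\Psi_N/\sqrt N\to\E\max_{p_-\le v\le p_+}B(v^2)=\gamma_0$. To see that $\gamma_0<\gamma_1$, note that for every $h>0$,
\[
\big(p_+-p_-e^{-h^2/2}\big)^2\ge(p_+^2-p_-^2)\big(1-e^{-h^2}\big)
\quad\text{and}\quad
\Big(\int_0^he^{-s^2/2}ds\Big)^2<\frac\pi2\big(1-e^{-h^2}\big).
\]
The two sides of the first inequality differ by $(p_+e^{-h^2/2}-p_-)^2$. The second holds because $[0,h]^2$ lies in a quarter disk of radius $\sqrt2h$. The minimum defining $\gamma_1$ is attained (see the proof of Proposition \ref{p:gap}), so Theorem \ref{t:gap} follows.

The claim about $\Co{short}$ in Theorem \ref{t:look} follows from Proposition \ref{p:smooth}. For the claims about $\Co{long}$, run PRT with $w=W\wedge\delta^{3/4}$ and compare \eqref{e:upper} with Theorem \ref{t:main}. Part (b) falls under case (i), since $\Psi_N^2/N=\Theta(\delta)$ and $\log(1/\delta)=O(\log N)$. Part (a) falls under case (ii). There $\theta(x)\ge c|x-p|$, so the integral in \eqref{e:upper} is $O(1/K)=O(\delta)$.

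\section{Conclusion}

The offline problem for a pool of reusable resources is about as tractable as its single-use counterpart: one adds noise to the fluid dual and minimizes over a single price. The solution shows that the fluid and offline benchmarks agree up to a constant only when the fluid solution accepts part of a class of identical jobs. With smooth rewards, a perfect forecast removes less than half of the online cost.

My analysis covers one pool with a common exponential service law. It does not identify the constant when $\Co{vol}$ is bounded, or the value of a window that is a fixed multiple of $N^{-1/3}$. With several resources the price is a vector, and the level-set argument no longer applies directly.

\section*{Appendix: Proofs}

I use the following inequality (\citealp{Freedman1975}; \citealp[Appendix B]{Shorack1986}). If a martingale $\mathcal M$ starts at zero and has jumps of size at most one, then
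\begin{equation}\label{e:freedman}
\Pr\big(\sup|\mathcal M|\ge z,\ \langle\mathcal M\rangle\le\sigma^2\big)\le2\min\big\{e^{-z^2/(2\sigma^2+z)},\ (e\sigma^2/z)^z\big\}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{l:account}]
The reward collected by time $T$ is $\sum_{a_i\le T}(R_i-p)^+-L(T)+pA(T)$. If $n$ jobs have arrived, then
\begin{equation}\label{e:work}
\Big|A(T)-NT+\int_0^TY\Big|\le\max_{n'\le n}\Big|\sum_{j\le n'}(S(j)-1)\Big|+N\max_{j\le n}S(j).
\end{equation}
The right side does not depend on the policy, and its mean is $o(T)$. Since $\Rw{fluid}=Np+\lambda N\E(R-p)^+$, the result follows. Holds are handled by applying the same bound to their own sequence of durations.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:fresh}]
Use induction over blocks. Condition on the block's arrivals and on the randomness used for Poissonizing and rounding. Fix a set of acceptances whose count never falls behind the reference count. Under this set, each service time starts no later than it does in the reference. So the service times, truncated at the end of the block under this set, determine the reference departures. They therefore determine the plan, and whether PRT accepts exactly this set. Memorylessness gives the claim.

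After a reset the system is empty and all inspected service times are used, so the claim holds again. Finally, Step 2 does not involve the block's arrivals.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:track}]
Step 4 selects job $i$ with probability $z_i$. The difference $\epsilon(t)$ between $\sum_{a_i\le t}z_i$ and the number selected by time $t$ satisfies $|\epsilon|\le2$. Let $Q(t)$ count blocked jobs. After Step 1 there are $y+m-u^-$ idle servers, and $0\le u^-\le m$. Since $dY=N\,dt+dM-dA-Y\,dt$,
\[
Y(t)-\hat y(t)=(m-u^-)e^{-t}+\int_0^te^{a-t}\,d(F+\epsilon+Q)(a).
\]
Integration by parts bounds the contribution of $F+\epsilon$ by $2\sup|F|+4\le m+\zeta$ in magnitude. Just after the last blocked arrival, the left side is at most zero. Hence $e^{-w}Q(w)\le2\sup|F|+4-me^{-w}+u^-$ if any job is blocked, which proves the first claim.

The display also gives $-m-\zeta\le Y-\hat y\le2m+\zeta+Q(w)$. Since $4m\le b$, it follows that
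\[
P_0(Y(w)-m)\le P(\hat y(w))+\rho\zeta+pQ(w).
\]
Each blocked job raises $L$ by at most $\bar r$. So the expectation in the lemma is at most
\[
\E\LP(y)+p(u-2b)^++2pmw+(pw+\rho)\E\zeta+(pw+p+\bar r)e^w(\E\zeta+u^-).
\]
If $m=0$, then $u^-=0$. If $w\le1$, the coefficient of $u^-$ is at most $3e\bar r\le\rho-p$. The result follows from $P_0(u)=(\rho-p)(u^-+(b/2-y)^+)+p(u-2b)^+$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:score}]
As $t$ moves away from $s$, the score has independent increments. Between price $x$ and a price $x'$ farther from $p$, the increment has
\[
\text{mean }-N\big(g(x')-g(x)\big)\quad\text{and variance }N\Big|\int_x^{x'}v\big(2-g'(v)\big)dv\Big|.
\]

(a) On the stated range, jumps are at most $Cx$ and the variance is at most $CxN|x'-x|$. Write $\theta=\theta(x)$, which is bounded. Convexity and \eqref{e:scale} give
\[
\theta^2N|x'-x|\le\one{|x-p|<\delta}+\theta N\big(g(x')-g(x)\big).
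\]
Take $\eta=c\theta/x$ with $c$ small, and use $e^a-1-a\le a^2$ for $|a|\le1$. The log moment generating function of the increment at $\eta$ is then at most $C-\eta N(g(x')-g(x))/2$. (Here $x\ge p_-/2$ whenever the indicator is one.) So the exponential of $\eta$ times the expression in braces is at most a constant times a mean-one positive martingale. The maximal inequality gives (a).

(b) The same proof applies to $Z^B(v)\equiv\sqrt N(B(v^2)-B(p^2))-Ng(v)$ on $[0,2p_+]$, whose expected maximum is $\Psi_N$. Taking $t_0=s$ gives both upper bounds. At the price where \eqref{e:scale} is an equality, $Z^B$ is Gaussian with mean $-K$ and variance at least $pK^2$. Since $Z^B(p)=0$, this gives $\Psi_N\ge cK$.

(c) For fixed $n\ge1$, let $I_n=\{v\ge0:Ng(v)\le nK\}$. This interval lies in $[p-n\delta,p+n\delta]\cap[p_-/2,2p_+]$. By (a), restricting the supremum of $Z_0$ or $Z^B$ to prices in $I_n$ changes its mean by at most $CKe^{-cn}$.

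On $I_n$, the centered score divided by $K$ has independent increments and jumps of size at most $\rho/K\to0$. Its variance is within $O(1/K)$ of that of $Z^B/K$. By the functional central limit theorem, $Z_0/K$ and $Z^B/K$ can be coupled so that their uniform distance on $I_n$ tends to zero in probability. Part (a) gives uniform integrability of the maxima, so their expectations differ by $o(K)$.

Finally, use the grid of prices in $I_n\cap(p+\delta\mathbb Z/n')$. Each $v\in I_n$ is within $\delta/n'$ of a grid price between $p$ and $v$, where $g$ is no larger. Restricting to the grid thus costs at most a Brownian modulus of continuity, whose mean is below $\varepsilon K/3$ for large $n'$. Take $n$ large, and let $U$ consist of $\log(v/p)$ for the grid prices $v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:path}]
Since $\tilde D=D+\int Y$, we have $d(x_sY)=x_s\,d(\tilde D-A)$. As $Y(\tau)\ge0$,
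\[
pY(s)\ge Z_s^{\tilde D}(\tau)+\int_s^\tau x_s\,d(A-A_s).
\]
The last integral is at least $-\sum x_s(a_i)$, where the sum runs over the rejected jobs with $p<x_s(a_i)<R_i$ and the accepted jobs with $R_i\le x_s(a_i)\le p$. Integrate over $s$, using $|dx_s(a_i)|=x_s(a_i)\,ds$. A rejected job contributes at most $(R_i-p)^+$ and an accepted job at most $(p-R_i)^+$. These terms add up to $L(T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Fix $\varepsilon>0$ and take $U$ from Lemma \ref{l:score}(c). Constants may depend on $\varepsilon$. An event is \emph{typical} if its probability tends to one as $T\to\infty$ and then $N\to\infty$. A set of acceptances on $[0,T]$ is \emph{cheap} if it is feasible and $J(T)\le\Psi_NT$. Since $J\ge0$, it suffices to show that typically every cheap set has $J(T)\ge(\Psi_N-6\varepsilon K)T$. We may suppose that at most $2\lambda NT$ jobs arrive.

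\emph{Step 1: cheap sets have few deviations.} Suppose $Ng(p+\delta)=K$; the other case of \eqref{e:scale} is symmetric. Preferred jobs with rewards at most $p+\delta/2$ arrive at rate $Ng'(p+\delta/2)\le2K/\delta=2N/K$, where $g'$ is the right derivative. Rejecting any other preferred job costs at least $\delta/2$. So typically a cheap set rejects at most $CNT/K$ preferred jobs. By \eqref{e:work}, typically $|A(T)-A_*(T)|\le CKT\le CNT/K$, which bounds the other deviations.

Thus typically every cheap set is \emph{sparse}, meaning that it has at most $CNT/K$ deviations. Given the arrivals, there are at most $\exp(CNTK^{-1}\log K)$ sparse sets. I run infeasible sets on unlimited servers, so that $X$ and $M$ are defined for all sets.

\emph{Step 2: finitely many test functions.} Tile $[C\delta,T-C\delta]$ with cells of length $\Delta=\eta\delta$, discarding a remainder, and put
\[
\xi_n(\Pi)=\max_{u\in U}\int_{\text{cell }n}Z_s^\Pi(s+u)\,ds\ \ge0.
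\]
By Lemma \ref{l:path}, a feasible set has $J(T)\ge\sum_n\xi_n(\tilde D)$. Once an offset $u$ is chosen in each cell, the sum depends on $\Pi$ through a term $-\int\varphi\,d\Pi$. Each cell contributes to $\varphi$ a function of size $O(\delta)$ with Lipschitz constant $O(1)$, and $O(1)$ cells contribute at each time. Hence
\begin{equation}\label{e:test}
\Big|\sum_n\xi_n(\Pi)-\sum_n\xi_n(\Pi')\Big|\le\max_{\varphi\in\Phi}\Big|\int\varphi\,d(\Pi-\Pi')\Big|,
\end{equation}
where $\Phi$ is a deterministic family of at most $e^{CT/\delta}$ functions. Each is supported in $[0,T]$, bounded by $C\delta$, and $C$-Lipschitz.

Now let $\Pi$ be Poisson and independent of the arrivals. For $0\le s\le\Delta$, the difference $Z_s(s+u)-Z_0(u)$ is a Poisson integral with mean zero. For each reward value, its integrand is bounded, has bounded support in time, and is $O(\Delta)$ outside a set of times of length $O(\Delta)$. So its variance is at most $CN\Delta=C\eta K^2$, with $C$ independent of $\eta$. For a small fixed $\eta$, this gives $\E\xi_n\ge\Delta(\Psi_N-2\varepsilon K)$.

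The variables $\xi_n/(\Delta K)$ are nonnegative and have bounded second moments. They split into $O(1)$ independent and identically distributed subsequences. The lower-tail Chernoff bound gives, for large $T$,
\begin{equation}\label{e:chernoff}
\Pr\Big(\sum_n\xi_n(\Pi)<(\Psi_N-4\varepsilon K)T\Big)\le Ce^{-cT/\delta}.
\end{equation}
This is too weak for a union bound over all sparse sets, so I group them.

\emph{Step 3: codes.} Let $r=\lceil K^{5/4}\rceil$, and mark every $r$th deviation of a set. The set's \emph{code} records the arrival indices of the marks, and the values of $A-A_*$ at the marks and at $T$. Consecutive recorded values differ by at most $r$. So the codes of sparse sets lie in a deterministic list of size
\[
\exp\big(CNT(Kr)^{-1}\log K\big)=e^{o(T/\delta)}.
\]
For each code that occurs, choose a sparse representative using only the arrivals. Denote its quantities with primes.

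Let $t_j$ be the time of a set's $j$th acceptance. Since $A=A'$ at the marks and at $T$, the times $t_j$ and $t_j'$ fall between the same two marks. Therefore
\[
|A-A'|\le2r\qquad\text{and}\qquad|A_*(t_j)-A_*(t_j')|\le2r.
\]
If $t_j=a_i$, then $|t_j-t_j'|\le d_i\equiv\sup\{|t-a_i|:t\ge0,\ |A_*(t)-A_*(a_i)|\le2r\}$. Gamma tail bounds give $\E[d_i^2;\,d_i>5r/N]\le C(r/N)^2e^{-cr}$. So typically
\begin{equation}\label{e:spread}
\sum_{a_i\le T}d_i^2\,\one{d_i>5r/N}\le T/N\qquad\text{and}\qquad\sum_{j\le2\lambda NT}(1+S(j))^2\le CNT.
\end{equation}
Next, write
\[
\int\varphi\,dM=\sum_j\Big(\varphi(t_j+S(j))-\int_0^{S(j)}\varphi(t_j+a)\,da\Big).
\]
Given the arrivals and the set, $\int\varphi\,d(M-M')$ is a sum of independent mean-zero terms, and the $j$th is at most $C|t_j-t_j'|(1+S(j))$ in magnitude. By \eqref{e:spread} and Cauchy--Schwarz, the terms with $|t_j-t_j'|>5r/N$ total at most $CT=o(KT)$. By Bernstein's inequality for subexponential variables, the sum of the others exceeds $\varepsilon KT/2$ in magnitude with probability at most
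\[
2\exp\big(-cNT\min\{K^2/r^2,\,K/r\}\big)\le2\exp\big(-cNTK^{-1/2}\big).
\]
This does survive a union bound over all sparse sets and all of $\Phi$. So typically $|\int\varphi\,d(M-M')|\le\varepsilon KT$ for all of them.

\emph{Step 4: representatives.} A representative does not depend on the service times. Given the arrivals, its departures therefore have intensity $X'$. Poissonize them to get $\Pi'$, which is independent of the arrivals. By \eqref{e:chernoff} and a union bound over codes, typically every $\Pi'$ has $\sum_n\xi_n(\Pi')\ge(\Psi_N-4\varepsilon K)T$.

If the code belongs to a cheap set, then
\[
\int_0^T|X'-N|\le\int_0^TY+2\sum_j|t_j-t_j'|=\int_0^TY+2\int_0^T|A-A'|\le CrT.
\]
By \eqref{e:poisson} and \eqref{e:freedman}, the probability that $\int_0^T|X'-N|\le CrT$ and $|\int\varphi\,d(Nt+M'-\Pi')|>\varepsilon KT$ is at most $2\exp(-c(T/\delta)\min\{N/r,K\})$. Since $\min\{N/r,K\}\to\infty$, typically this happens for no code and no $\varphi$. With \eqref{e:test} and Step 3, every cheap set then satisfies
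\[
J(T)\ge\sum_n\xi_n(\tilde D)\ge\sum_n\xi_n(\Pi')-2\varepsilon KT\ge(\Psi_N-6\varepsilon K)T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:plan}]
\emph{Step 1: the dual.} Add $b$ fictitious jobs with reward $\rho$ at time $w$. Let $\Pi^y$ be $\Pi$ with an extra atom $y$ at time zero. The constraint $\hat y\ge0$ says that
\[
\sum_{a_i\le t}e^{a_i}z_i\le\int_{[0,t]}e^a\,d\Pi^y(a)\quad\text{for all }t\le w.
\]
With sums that include the fictitious jobs, define
\[
\Lambda(v)=\sum_i(R_i-v(a_i))^++\int_{[0,w]}v\,d\Pi^y.
\]
We have $P(y')-py'=(\rho-p)b-\rho(y'\wedge b)$, and $\int_0^w\hat y$ equals $y+\Pi(w)-\hat y(w)$ minus the planned real acceptances. Substituting these shows that $\LP(y)=\Lambda(p)-\max_z\sum_iR_iz_i$.

By linear programming duality, the maximum equals the minimum of $\Lambda(v)$ over $v\ge0$ with $e^{-t}v(t)$ nonincreasing. Replacing $v$ by $v\wedge\rho$ preserves this condition and does not increase $\Lambda$, so take $v\le\rho$. The coefficient of $y$ in $\Lambda(p)-\Lambda(v)$ is $p-v(0)\ge p-\rho$. Hence $\LP(y)\le\LP(b/2)+(\rho-p)(b/2-y)$ for $y<b/2$, and we may assume $b/2\le y\le2b$.

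\emph{Step 2: level sets.} Write each term of $\Lambda(p)-\Lambda(v)$ as an integral over prices between $p$ and $v(t)$, and substitute the price $x_s(t)$. For the optimal $v$ this gives
\[
\LP(y)=\int_{\mathbb R}I(s)\,ds,\qquad I(s)\equiv\int_{[0,w]}\big(\one{x_s(t)<v(t)}-\one{t<s}\big)\,x_s(t)\,d(A_s-\Pi^y)(t),
\]
where $A_s$ here includes the fictitious jobs. The set $\{t:x_s(t)<v(t)\}$ is an initial segment of $[0,w]$, and $x_s<\rho$ on it. So $I(s)$ is an increment of $Z_s$, adjusted for the atoms at $0$ and $w$.

\emph{Step 3: $0<s<w$.} If the segment is nonempty and excludes $w$, or if $b=0$, then $I(s)\le Z_s^*$. Otherwise $I(s)\le Z_s(t)+2\rho b$ for $t=0$ or $t=w$, with $x_s(t)\le\rho$. In this case $w\le1$, and \eqref{e:scale} gives $Ng(x_s(t))\ge K(c|t-s|/\delta-1)$. Hence
\[
I(s)\le Z_s^*+\sum_{t\in\{0,w\}}\big(\bar Z_s(s)+2\rho b+K-cK|t-s|/\delta\big)^+.
\]
By Lemma \ref{l:score}(a), the expected integral over $(0,w)$ is at most $w\E Z_0^*+C\delta K(1+b/K)^2$.

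\emph{Step 4: $s\notin[0,w]$.} Let $t_0$ be the endpoint of $[0,w]$ nearer to $s$, let $t_1$ be the other, and let $x=x_s(t_0)$. If $x\ge\rho$, then $I(s)=0$. The values of $s$ with $|x-p|<\delta$ have measure $O(\delta)$, and there $I(s)\le\bar Z_s(t_0)+2\rho b$. They contribute $O(\delta(K+b))$.

Suppose $|x-p|\ge\delta$. The integrand of $I(s)$ is supported on an interval that is empty or contains $t_0$. The atom at $t_0$ contributes $-xy$ or $-xb$, which is at most $-xb/2$. If $b>0$ and the interval reaches $t_1$, the atom there contributes at most $exb$ when $s<0$ and at most $2xb$ when $s>w$. The drift absorbs this contribution, because $w\ge8\delta b/K$ and
\[
N\big(g(x_s(t_1))-g(x)\big)/2\ge\frac{K}{2\delta}\,|x_s(t_1)-x|\ge\begin{cases}4xb,&s<0,\\2xb,&s>w.\end{cases}
\]
So $I(s)\le(\bar Z_s(t_0)-xb/2)^+$. By Lemma \ref{l:score}(a), the mean of this bound is at most $CxKe^{-cb\theta(x)}$. Integrating with $|ds|=dx/x$ proves the first claim. When $b=0$, the same bounds and Minkowski's inequality give $\|\LP(0)\|_q\le C_q(w+1)K$ for every $q\ge1$.
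\end{proof}

\begin{proof}[Proof of Proposition \ref{p:error}]
\emph{Cases (i) and (ii).} Here $\delta\to0$, and the conditions $4m\le b\le Nw$ and $8\delta b/K\le w\le1$ hold for large $N$. The departures of the jobs and holds present at time zero cancel from $F$. So $F=M_1-M_2$, where $M_1$ is the compensated departure count of the newly accepted jobs and $M_2$ is the compensated count of the points added in Poissonization.

The process $M_2$ is a martingale. So is $M_1$, conditional on the plan, because the plan does not inspect new service times. Both have intensity at most $3b+\Pi(w)$. On the event $\Pi(w)\le2Nw$, both predictable variations are therefore at most $\sigma^2\equiv5Nw^2\le5K^2\delta^{1/2}$. Also
\[
\zeta\le2(\sup|M_1|-m/8)^++2(\sup|M_2|-m/8)^+.
\]
By Cauchy--Schwarz and Doob's inequality, the event $\Pi(w)>2Nw$ contributes at most $C\sigma e^{-cNw}$ to $\E\zeta$. This is $O(\delta K)$, since $Nw=K^2w/\delta\gg\log(1/\delta)$.

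On the complementary event, integrate \eqref{e:freedman} over $z\ge m/8$. If $K\ge\delta^{-1/6}$, then $\min\{m^2/\sigma^2,m\}\ge c\delta^{-1/24}$, and the first bound in \eqref{e:freedman} gives $Cm\exp(-c\delta^{-1/24})$. If $K<\delta^{-1/6}$, then $\sigma^2\le5\delta^{1/6}$ and $m/8\ge12$, and the second bound gives $O(\delta^2)$. Either way, $\E\zeta=O(\delta K)=o(wK)$.

\emph{Case (iii).} Here $K=\Theta(\sqrt N)$, each block starts full, and constants may depend on $w$. Call an event \emph{overwhelming} if it fails with probability $O(N^{-q})$ for every $q$. Let $A^0(t)=\lfloor Nt-N^{0.7}\rfloor^+$, $X^0$, and $M^0$ refer to the reference system.

Overwhelmingly, there are at most $2\lambda Nw$ arrivals, and $|A_*-Nt|$ and $|M^0|$ stay below $N^{0.6}$. Since $N-X^0=Nt-A^0+M^0-\int(N-X^0)$, we then have $|N-X^0|\le CN^{0.7}$. So \eqref{e:poisson} and \eqref{e:freedman} give $\sup|M^0-(\Pi-Nt)|\le N^{0.4}$ overwhelmingly. I claim that, overwhelmingly, every set of acceptances satisfies
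\begin{equation}\label{e:uniform}
\sup_{t\le w}|M(t)-M^0(t)|\le C\big(N^{0.46}+N^{-0.1}V\big),
\end{equation}
where $V$ is its number of deviations, holds excluded.

To prove this, use the codes from the proof of Proposition \ref{p:lower}, now with $r=\lceil N^{0.4}\rceil$. There are at most $N^{C(n+1)}$ codes with $n$ marks. A set lies between the schedules $A^\pm=(A'\pm2r)^+$ built from its representative. Departure counts and cumulative work are both monotone in the schedule, and the work under $A^+$ and $A^-$ differs by at most $4rw$. Hence $M^--4rw\le M\le M^++4rw$, where $M^\pm$ corresponds to $A^\pm$.

Given the arrivals, $A^\pm$ is deterministic. For fixed $t$, the difference $M^\pm(t)-M^0(t)$ is a signed sum of increments of the independent martingales $a\mapsto\one{S(j)\le a}-S(j)\wedge a$. These increments have total length $\int_0^t|A^\pm-A^0|\le C(nr+N^{0.7})$. Apply \eqref{e:freedman}, with a union bound over codes and over a time grid of mesh at most $1/N$. Overwhelmingly, at all grid times,
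\[
|M^\pm-M^0|\le(\log N)^2\Big(\sqrt{(n+1)(nr+N^{0.7})}+n+1\Big)\le C(\log N)^2\big(N^{0.45}+N^{-0.15}V\big),
\]
where I used $n\le V/r$. Between grid times, departure counts are monotone, compensators move by $O(1)$, and overwhelmingly the reference has at most $N^{0.4}$ departures. This proves \eqref{e:uniform}.

No reward lies in $(p_-,p_+)$, so each deviation costs at least $(p_+-p_-)/2$. The selected set thus has at most $C\,\LP(0)+2$ deviations. By Lemma \ref{l:track}, the accepted set has $V\le C(\LP(0)+\zeta)$. Combining this with \eqref{e:uniform} gives, overwhelmingly,
\[
\zeta\le C\big(N^{0.46}+N^{-0.1}\LP(0)\big)\qquad\text{and}\qquad V\le C\big(N^{0.46}+\LP(0)\big).
\]
The second moment of $\zeta$ is at most polynomial in $N$, so Proposition \ref{p:plan} yields $\E\zeta=o(\sqrt N)$. It also yields $\LP(0)\le N^{0.6}$ overwhelmingly. In that case $A\ge(A_*-V)^+\ge A^0$, and there is no reset. The cost of a reset, including its effect on $P_0$, has a second moment that is polynomial in $N$. By Cauchy--Schwarz, its expected contribution is $o(1)$.
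\end{proof}

\begin{proof}[Proof of Proposition \ref{p:smooth}]
Let $k=N^{1/3}$.

\emph{Upper bound.} We have $\ell(q)\sim(q-1)^2/(2\kappa)$ as $q\to1$, and $\ell(q)\le C(q-1)^2$ everywhere. Under PI,
\begin{equation}\label{e:dominate}
|q_y-1|\le C\big(1/(y+1)+1/k+y/N\big),
\end{equation}
and $k(q_y-1)\to-2\psi'(s)/\psi(s)$ when $y/k\to s>0$. By dominated convergence, \eqref{e:PI} divided by $k$ tends to $\int(ps\psi^2+2\psi'^2/\kappa)/\int\psi^2$. Integration by parts shows that this ratio equals $\gamma_*$ at $\psi(s)=\Ai((\kappa p/2)^{1/3}s-\alpha)$. Modifying that function near zero and infinity makes it admissible and changes the ratio by arbitrarily little.

\emph{Lower bound, Step 1: a potential.} Fix $\gamma<\gamma'<\gamma_*$. The function $\psi(s)=\Ai((\kappa p/2)^{1/3}(s-\gamma'/p))$ is positive on $[0,\infty)$, and $h=2\psi'/(\kappa\psi)$ satisfies $h'+\kappa h^2/2=ps-\gamma'$. The function $h$ is decreasing, because $\Ai'(x)^2-x\Ai(x)^2=\int_x^\infty\Ai^2>0$. At infinity, $h$ is negative and $h'\to0$. So we can flatten $h$ far to the right, and extend it to the left, to get a smooth nonincreasing $h$ on $\mathbb R$ whose derivative has compact support and for which
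\begin{equation}\label{e:sub}
h'(s)+\kappa h(s)^2/2\le ps-\gamma\qquad\text{for }s\ge0.
\end{equation}
Let $H(y)=\int_0^{y/k}h$, which is concave. Fix a small $\eta>0$ and set $\Delta=\eta/k$. We may restrict attention to policies whose long-run average of $\E Y$ is $O(k)$.

\emph{Step 2: the noise is nearly unpredictable.} Let $\xi(t)$ be the increment of $D-A_*$ over $(t,t+\Delta]$. Call a job \emph{short} if $S(j)\le W$. Say that any other job is \emph{announced} $W$ time units before it departs. Let $\mathcal F_t$ contain the policy's randomization, all $S(j)\wedge W$, the arrivals through $t+W$, and the announcements through $t$. This includes everything the controller knows.

Announcements have intensity at most $N$. Add points to make them a rate-$N$ Poisson process $\Pi$, and include these points in the filtration. Then $\Pi$ and $A_*(\cdot+W)$ have constant intensities and no common jumps, so their increments after $t$ are independent of each other and of $\mathcal F_t$ \citep{Bremaud1981}. Thus
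\[
\xi^\circ(t)\equiv\Pi(t+\Delta-W)-\Pi(t)-A_*(t+\Delta)+A_*(t+W)
\]
is independent of $Y(t)$, with mean zero and variance $(2\eta-o(1))k^2$.

For $t\ge W$, the difference $\xi(t)-\xi^\circ(t)$ has three parts. The first is $\Pi(t)-\Pi(t-W)-A_*(t+W)+A_*(t)$, with mean absolute value $O(\sqrt{NW})=o(k)$. The second counts short departures, whose long-run rate is at most $\lambda NW$. The third counts added points, whose long-run rate is $O(k+NW)$ by \eqref{e:work}. Since $\Delta(k+NW)=o(k)$, the long-run average of $\E|\xi-\xi^\circ|$ is $o(k)$.

\emph{Step 3: one interval.} For a price offset $\phi$, let $\Gamma(\phi)$ be the sum of $|p+\phi-R_i|$ over the arrivals in $(t,t+\Delta]$ with rewards between $p$ and $p+\phi$. Whatever the decisions, the increment of $L+\phi(A-A_*)$ is at least $-\Gamma(\phi)$. Take $\phi=H'(Y(t)+\xi)$. Concavity of $H$ gives
\[
L(t+\Delta)-L(t)-H(Y(t+\Delta))\ge-\Gamma(\phi)-H(Y(t)+\xi).
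\]
For fixed $x$, the variable $\Gamma(x/k)$ has mean $N\Delta g(p+x/k)\to\eta\kappa x^2/2$ and variance $O(1/k)$. Since $\Gamma$ is monotone on each side of zero, the supremum of $|\Gamma(x/k)-\eta\kappa x^2/2|$ over bounded $x$ tends to zero in mean. Replace $\xi$ by $\xi^\circ$, expand $H$ to second order, and apply \eqref{e:sub}. This yields
\begin{multline*}
\E\big[L(t+\Delta)-L(t)-H(Y(t+\Delta))+H(Y(t))\big]\\
\ge\eta\big(\gamma-p\E Y(t)/k\big)-C\eta^{3/2}-C\E|\xi-\xi^\circ|/k-o(1).
\end{multline*}
Integrate over $t\in[W,T]$ and divide by $\Delta T$. The $H$ terms telescope, leaving $\limsup_T\E J(T)/T\ge k(\gamma-C\sqrt\eta-o(1))$. Let $N\to\infty$, then $\eta\to0$, and then $\gamma\to\gamma_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:gap}]
Let $k=\sqrt N$ and $d=(p_+-p_-)/2$. The ratio defining $\gamma_1$ diverges at zero and is increasing for large $h$. So it has a minimizer $h$, and the first-order condition is $\gamma_1=p_-h$.

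\emph{Upper bound.} Now $\ell(q)\sim d|q-1|$ as $q\to1$, and $\ell(q)\le C|q-1|$. With $\omega=\psi^2$, we have $k(q_y-1)\to-(\omega'(s)/\omega(s)+s)$ when $y/k\to s>0$. By \eqref{e:dominate} and dominated convergence, \eqref{e:PI} divided by $k$ tends to $\int(ps\omega+d|\omega'+s\omega|)/\int\omega$. Let $\omega$ approach $e^{-s^2/2}\one{0<s<h}$, with steep monotone ramps at $0$ and $h$. The ratio tends to
\[
\frac{p(1-e^{-h^2/2})+d(1+e^{-h^2/2})}{\int_0^he^{-s^2/2}ds}=\gamma_1.
\]

\emph{Lower bound.} Let $v(s)=e^{s^2/2}\big(p_+-\gamma_1\int_0^se^{-a^2/2}da\big)$ for $s\le h$, and let $v(s)=p_-$ for $s\ge h$. The definition of $\gamma_1$ gives $v\ge p_-$. On $[0,h]$ we have $v'=sv-\gamma_1$, $v''=v+sv'$, and $v'(h)=0$. If $v'$ were nonnegative at an earlier point, it would then be positive at $h$. So $v$ decreases from $p_+$ to $p_-$, and $G(v(s))=G(p)$ for all $s$. Moreover, $v'$ is Lipschitz and $v'-sv\le-\gamma_1$ on $[0,\infty)$.

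Let $v_y=v(y/k)$ and $H(y)=v_1+\cdots+v_y$. Under any online policy, the drift of the collected reward plus $H(Y)$ in state $y$ is at most
\[
\lambda N\E(R-v_y)^++(N-y)v_{y+1}=NG(p)+N(v_{y+1}-v_y)-yv_{y+1}\le\Rw{fluid}-\gamma_1\sqrt N+O(1).
\]
Since $H(Y)$ is bounded for fixed $N$, the same bound holds for $\Rw{on}$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Arlotto and Gurvich(2019)]{Arlotto2019} Arlotto, A., I. Gurvich. 2019. Uniformly bounded regret in the multisecretary problem. \emph{Stochastic Systems} 9(3).

\bibitem[Ata and Barjesteh(2023)]{Ata2023} Ata, B., N. Barjesteh. 2023. An approximate analysis of dynamic pricing, outsourcing, and scheduling policies for a multiclass make-to-stock queue in the heavy traffic regime. \emph{Operations Research} 71(1).

\bibitem[Balseiro et~al.(2023)]{Balseiro2023} Balseiro, S. R., W. Ma, W. Zhang. 2023. Dynamic pricing for reusable resources: The power of two prices. arXiv:2308.13822.

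\bibitem[Bray(2025)]{Bray2025} Bray, R. L. 2025. Logarithmic regret in multisecretary and online linear programs with continuous valuations. \emph{Operations Research} 73.

\bibitem[Bray(2026)]{Bray2026} Bray, R. L. 2026. An $\Omega(\log(N)/N)$ lookahead is sufficient to bound costs in the overloaded loss network. arXiv:2601.14538. Retitled: The lookahead required to bound costs in the overloaded loss network is $\Theta(\log(N)/N)$.

\bibitem[Br\'emaud(1981)]{Bremaud1981} Br\'emaud, P. 1981. \emph{Point Processes and Queues}. Springer.

\bibitem[Freedman(1975)]{Freedman1975} Freedman, D. A. 1975. On tail probabilities for martingales. \emph{Annals of Probability} 3(1).

\bibitem[Groeneboom(1985)]{Groeneboom1985} Groeneboom, P. 1985. Estimating a monotone density. \emph{Proceedings of the Berkeley Conference in Honor of Jerzy Neyman and Jack Kiefer}, Vol. II.

\bibitem[Janson et~al.(2010)]{Janson2010} Janson, S., G. Louchard, A. Martin-L\"of. 2010. The maximum of Brownian motion with parabolic drift. \emph{Electronic Journal of Probability} 15.

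\bibitem[Kim and Randhawa(2018)]{Kim2018} Kim, J., R. S. Randhawa. 2018. The value of dynamic pricing in large queueing systems. \emph{Operations Research} 66(2).

\bibitem[Lifshits and Setterqvist(2015)]{Lifshits2015} Lifshits, M., E. Setterqvist. 2015. Energy of taut strings accompanying Wiener process. \emph{Stochastic Processes and their Applications} 125(2).

\bibitem[Lueker(1998)]{Lueker1998} Lueker, G. S. 1998. Average-case analysis of off-line and on-line knapsack problems. \emph{Journal of Algorithms} 29(2).

\bibitem[Shorack and Wellner(1986)]{Shorack1986} Shorack, G. R., J. A. Wellner. 1986. \emph{Empirical Processes with Applications to Statistics}. Wiley.

\bibitem[Spencer et~al.(2014)]{Spencer2014} Spencer, J., M. Sudan, K. Xu. 2014. Queuing with future information. \emph{Annals of Applied Probability} 24(5).

\bibitem[Vera and Banerjee(2021)]{Vera2021} Vera, A., S. Banerjee. 2021. The Bayesian prophet: A low-regret framework for online decision making. \emph{Management Science} 67(3).

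\bibitem[Xie et~al.(2025)]{Xie2025} Xie, X., I. Gurvich, S. K\"u\c{c}\"ukyavuz. 2025. Dynamic allocation of reusable resources: Logarithmic regret in overloaded networks. \emph{Operations Research} 73, 2097--2124.

\bibitem[Xu(2015)]{Xu2015} Xu, K. 2015. Necessity of future information in admission control. \emph{Operations Research} 63(5).

\end{thebibliography}

\end{document}
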